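\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section} \numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bR}{{\mathbf R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Closed and exact forms in higher dimension]{Stability of
sheaves of locally closed and exact forms in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

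\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ in
characteristic $p>0$ whose cotangent bundle is semi-stable of positive
slope. We prove that the sheaf $B^1_X$ of exact $1$-forms is stable if
$n\le p(p+1)/2$. If $p>n^2$, every sheaf $B^i_X$ of exact $i$-forms is
stable, and the sheaf $Z^i_X$ of closed $i$-forms ($0<i<n$) is stable
exactly when $2i\ge n$. Both bounds are optimal up to a constant factor:
for $p\ge19$, semi-stability can fail for $B^1_X$ in dimension $9p^2+3$,
and for some $B^i_X$ in a dimension less than $4\sqrt p+3$. For strongly
semi-stable $\Omega^1_X$, and for surfaces, we decide the stability of
$Z^i_X$ in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and
$X$ a smooth projective variety over $k$ of dimension $n\ge2$, with
absolute Frobenius morphism $F$. The boundaries and the cycles of the
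complex $F_*\Omega^\bullet_X$ are the bundles $B^i_X\subset Z^i_X$ of
locally exact and locally closed $i$-forms. Cartier's isomorphism gives
$Z^i_X/B^i_X\cong\Omega^i_X$. Given an ample class ${\rm H}$, we put
$\deg\sE=c_1(\sE)\cdot{\rm H}^{n-1}$ and $\mu(\sE)=\deg\sE/\rk\sE$.
Stability and semi-stability refer to this slope, tested on subsheaves of
smaller rank. A sheaf is strongly semi-stable if all its Frobenius
pull-backs are semi-stable. We write $\mu=\mu(\Omega^1_X)$ and assume
throughout that $\mu>0$.

On a curve of genus at least $2$, Raynaud \cite{Ra} showed that $B^1$ is
semi-stable and Joshi \cite{J} that it is stable. On a surface with
semi-stable $\Omega^1_X$, Kitadai and Sumihiro \cite{KS} obtained the
semi-stability of $B^1_X$ and $B^2_X$. Sun \cite{S3} proved that these two
bundles are stable, and that $Z^1_X$ is stable for $p>3$ and semi-stable
for $p=3$. In any dimension he proved that $B^1_X$ is stable provided that
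all the truncated symmetric powers ${\rm T}^\ell(\Omega^1_X)$ are
semi-stable. Li and Yu \cite{LY} obtained the stability of $B^n_X$ under
the same hypothesis, and observed that $B^i_X$ can destabilize $Z^i_X$
when $i<n/2$.

The natural question is whether the semi-stability of $\Omega^1_X$ alone
is enough, as it is for surfaces. The answer depends on the relative size
of $n$ and $p$, and we find the order of magnitude at which it changes.
Let $\Omega^1_X$ be semi-stable. We show first that $B^1_X$ and $B^n_X$
are stable when $n\le p(p+1)/2$ (Theorem \ref{thmB1}). This covers
threefolds in all characteristics. We show next that all $B^i_X$ are
stable when $p>n^2$ (Corollary \ref{corBi}). Both results come from
numerical criteria which do not require semi-stability of $\Omega^1_X$
(Theorems \ref{critB1} and \ref{critBi}).

Then we decide the stability of all $Z^i_X$ ($0<i<n$) when $p>n^2$, or
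$n=2$, or $\Omega^1_X$ is strongly semi-stable (Theorem \ref{thmZ}). The
bundle $Z^i_X$ is stable if and only if $2i\ge n$, or $p=2$ and
$2i=n-1$. Otherwise its Harder--Narasimhan filtration is
$0\subset B^i_X\subset Z^i_X$.

Finally, for every $p$, we construct $X$ with $\Omega^1_X$ stable of
positive slope and $B^1_X$ not semi-stable. For $p\ge11$ one can take
$n=9p^2+3$. For $p\ge19$ the same construction gives a non-semi-stable
$B^i_X$ with $n<4\sqrt p+3$ (Theorem \ref{thmEx}). So the two bounds above
can be improved by constant factors at most. We do not determine the best
constants. The examples are birationally ruled, and we do not know whether
there are any with $K_X$ ample.

\section{The stability of $B^1_X$}

Torsion free sheaves are considered up to codimension $2$, so we may
treat them as bundles. Let $W$ have rank $r$. By \cite[Theorem 2.7]{L},
the Harder--Narasimhan quotients of $F^{e*}W$ are strongly semi-stable for
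$e\gg0$. Their slopes, divided by $p^e$ and repeated according to rank,
are the \emph{Frobenius slopes}
$$L_{\max}(W)=\nu_1\ge\cdots\ge\nu_r=L_{\min}(W).$$
Tensor products of strongly semi-stable sheaves are strongly semi-stable
(\cite{RR}, \cite[Theorem 6.1]{L}), so $L_{\max}$ is additive on tensor
products. We denote the Frobenius slopes of $\Omega^1_X$ by
$\lambda_1\ge\cdots\ge\lambda_n$ and put
$\lambda_I=\sum_{j\in I}\lambda_j$. Their sum is $n\mu$.

We use the canonical filtration $V_\ell$ of $F^*F_*W$ from
\cite[Theorem 3.7]{S1}. It has quotients
$V_\ell/V_{\ell+1}=W\otimes{\rm T}^\ell(\Omega^1_X)$, where
$\bigoplus_\ell{\rm T}^\ell$ is the symmetric algebra modulo the $p$-th
powers of linear forms. For $\sE\subset F_*W$ put
$$\sF_\ell=\frac{V_\ell\cap F^*\sE}{V_{\ell+1}\cap F^*\sE},\qquad
r_\ell=\rk\sF_\ell .$$
The canonical connection gives injections
$\sF_\ell\to\sF_{\ell-1}\otimes\Omega^1_X$ for $\ell\ge1$. Over $K=k(X)$
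this means that $\bigoplus\sF_\ell$ is a subspace of
$$W_K\otimes R,\qquad R=K[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p),$$
which is closed under the operators $\partial_j=\partial/\partial x_j$
\cite[(2.9)]{S3}.

For $W=\Omega^i_X$ this space is
$A^i=R\otimes\bigwedge^i\langle dx_1,\dots,dx_n\rangle$. In local
coordinates $t_j$ we have $x_j=1\otimes t_j-t_j\otimes1$, and $F^*d$ is
the de Rham differential in the $x_j$. Since this is homogeneous,
$B^i_X$ and $Z^i_X$ give the exact and the closed forms in $A^i$. We grade
$A^i$ by $\mathbb Z^n$, with $x_j$ and $dx_j$ of degree the $j$-th unit
vector.

A subset of a box in $\mathbb Z^n$ is a \emph{down-set} if it is closed
under decreasing coordinates within the box. It meets each coordinate line
in an initial segment. Hence the mean of each coordinate on a nonempty
down-set is at most its mean on the box, and equality for all coordinates
holds only for the whole box. We write $|a|=\sum a_j$.

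\begin{lem}\label{initial} Let $\sE\subset F_*W$.
\begin{itemize}
\item[(1)] There are down-sets
$\Delta_1,\dots,\Delta_r\subset\{0,\dots,p-1\}^n$, having altogether
$r_\ell$ points with $|a|=\ell$ for each $\ell$, such that
$$p\deg\sE\le\sum_{k=1}^r\sum_{a\in\Delta_k}(\nu_k+a\cdot\lambda).$$
\item[(2)] If $W=\Omega^i_X$, there is a $\mathbb Z^n$-graded subspace
$\ini(\sE)\subset A^i$ of dimension $\rk\sE$, closed under all
$\partial_j$, such that
$$p\deg\sE\le\sum_a(a\cdot\lambda)\dim\ini(\sE)_a .$$
The map $\sE\mapsto\ini(\sE)$ preserves inclusions, and sends $B^i_X$ and
$Z^i_X$ to the exact and the closed forms.
\end{itemize}
\end{lem}

\begin{proof} Pull back $\bigoplus\sF_\ell$ by $F^e$ with $e\gg0$. Choose
generic bases $x_j$ of $F^{e*}\Omega^1_X$ and $w_k$ of $F^{e*}W$ adapted
to the Harder--Narasimhan filtrations. A linear change of the $x_j$
preserves $d$ and the span of the $\partial_j$.

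Give $w_kx^a$ the weight $\nu_k+a\cdot\lambda$. The monomials of weight
$\ge c$ define a saturated subsheaf of
$F^{e*}(W\otimes{\rm T}^\ell(\Omega^1_X))$. The graded piece of weight $c$
has slope $p^ec$. It is a quotient of a direct sum of tensor products of
strongly semi-stable sheaves, each product having that slope, so it is
semi-stable. Thus $p\deg\sE$ is at most the sum of the weights of a
homogeneous basis of the space of lowest weight parts of elements of
$F^{e*}\bigoplus\sF_\ell$.

For (1), order the monomials by weight, then by $k$, then
lexicographically in $a$, and take the lowest monomials of all elements.
For (2), take the $dx_I$ as the $w_k$, order the degrees $a\in\mathbb Z^n$
by $a\cdot\lambda$ and then lexicographically, and take the span of the
lowest homogeneous components. In both cases the derivative of a lowest
term is zero or is the lowest term of the derivative.
\end{proof}

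In particular, if $\lambda_n\ge0$, then
\begin{equation}\label{push}
p\,\mu_{\max}(F_*W)\le L_{\max}(W)+\frac{n(p-1)}2\mu .
\end{equation}
The formula $p\,\mu(F_*W)=\mu(W)+n(p-1)\mu/2$ of \cite[Lemma 4.2]{S1} and
Cartier's isomorphism give $\rk B^i_X=\binom{n-1}{i-1}(p^n-1)$ and
\begin{equation}\label{slope}
\mu(B^i_X)=\frac{n+\kappa b}2\,\mu,\qquad b=2i-n-1,\qquad
\kappa=\frac{n(p^{n-1}-1)}{(n-1)(p^n-1)}.
\end{equation}
The number $\kappa$ is the mean of $1/y$ for the measure $y^{n-1}dy$ on
$[1,p]$. We have $1/p<\kappa<n/((n-1)p)\le1$.

\begin{thm}\label{critB1} The bundles $B^1_X$ and $B^n_X$ are stable if
\begin{equation}\label{polygon}
\frac{\lambda_1+\cdots+\lambda_s}{1-p^{-s}}<\frac{n\mu}{1-p^{-n}}
\qquad(1\le s<n).
\end{equation}
For a product of curves this condition is also necessary.
\end{thm}

\begin{proof} Duality for $F$ gives $B^n_X\cong(B^1_X)^\vee\otimes
\omega_X$, so we consider $B^1_X$. Let $\sE\subset B^1_X$ be nonzero of
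smaller rank. Then $\ini(\sE)$ is spanned by the $d(x^a)$,
$0\ne a\in\Delta$, for a proper down-set $\Delta\ne\{0\}$. By Lemma
\ref{initial} and \eqref{slope} it suffices to show $g(\lambda)<0$, where
$$g(z)=\sum_{0\ne a\in\Delta}\Big(a\cdot z-
\frac{p-1}{2(1-p^{-n})}\sum_jz_j\Big).$$

Take $z=(p^{n-1},\dots,p,1)$. The subtracted term is then $p^n/2$. The
nonzero exponents are partitioned into the boxes
$$\Pi_j=\{a\mid a_j\ge1,\ a_{j+1}=\cdots=a_n=0\},$$
and $a\cdot z$ has mean $p^n/2$ on each $\Pi_j$. Since $\Delta\cap\Pi_j$
is a down-set of $\Pi_j$, we get $g(z)\le0$. The same holds for every
permutation of $z$. If we order the coordinates so that
$(0,\dots,0,1)\in\Delta$, then $\Delta\cap\Pi_n$ is nonempty and proper,
and the inequality is strict.

So $g<0$ on the relative interior of the convex hull of the permutations
of $z$. By Rado's theorem \cite{Rad}, this hull consists of the vectors
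with the same sum as $z$ in which any $s$ coordinates add up to at most
$z_1+\cdots+z_s$. Condition \eqref{polygon} therefore puts a positive
multiple of $\lambda$ in the relative interior.

If $X=\prod C_j$, with $\omega_{C_j}$ of degree $\lambda_j$ on $X$, the
pull-back of $B^1_{C_1\times\cdots\times C_s}$ is a subsheaf of $B^1_X$.
Its slope is $(p-1)/(2p)$ times the left side of \eqref{polygon}.
\end{proof}

We need two bounds on Frobenius slopes. The first combines the argument
of \cite[Corollary 6.2]{L} with that of \cite[Proposition 3.12]{S2}.

\begin{lem}\label{gaps} If $\Omega^1_X$ and $W$ are semi-stable, then
$\nu_j-\nu_{j+1}\le\mu/p$. Consequently
$$\nu_1+\cdots+\nu_s\le s\mu(W)+\frac{s(r-s)}{2p}\mu,\qquad
|\nu_j-\mu(W)|\le\frac{r-1}{2p}\mu .$$
\end{lem}

\begin{proof} Let $\nu_j>\nu_{j+1}$. Descend the corresponding step of the
Harder--Narasimhan filtration through $F$ as far as possible, to
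$G\subset F^{e*}W$. Since $W$ is semi-stable, $e\ge1$. By Cartier descent
$G$ is not preserved by the canonical connection, so there is a nonzero
map $T_X\to G^\vee\otimes(F^{e*}W/G)$. Hence
$-\mu\le p^e(\nu_{j+1}-\nu_j)$. The other inequalities follow by
summation.
\end{proof}

The second bound is better when the rank is large. The idea of studying
$F^*W$ through direct images comes from \cite{MP}.

\begin{lem}\label{quadratic} If $\Omega^1_X$ and $W$ are semi-stable and
$\rk W\le p(p+1)/2$, then
$$|\nu_j-\mu(W)|\le\Big(1-\frac1{4p}\Big)\mu .$$
\end{lem}

\begin{proof} Let $Q$ be the last Harder--Narasimhan quotient of $F^*W$,
and $\sE$ the image of the adjoint map $W\to F_*Q$. Then
$\mu(\sE)\ge\mu(W)$ and $\rho:=\rk\sE\le p(p+1)/2$. Consider the sheaves
$\sF_\ell$ of $\sE$.

If $\ell\ge1$ and $\sF_\ell\ne0$, the first Harder--Narasimhan piece $G$
of $\sF_\ell$ has a nonzero map to $G'\otimes\Omega^1_X$ for some
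Harder--Narasimhan quotient $G'$ of $\sF_{\ell-1}$. So
$-\mu\le L_{\max}(G')-L_{\min}(G)$, and Lemma \ref{gaps} gives
$$\mu_{\max}(\sF_\ell)\le\mu_{\max}(\sF_{\ell-1})+\frac{p-1}p\mu+
\frac{r_\ell+r_{\ell-1}}{2p}\mu .$$
We add these inequalities, starting from $\sF_0\subset Q$, and average
with the weights $r_\ell/\rho$. Since
$\sum_\ell r_\ell\sum_{k=1}^\ell(r_k+r_{k-1})=\rho(\rho-r_0)$, we obtain
\begin{equation}\label{average}
p\,\mu(W)\le\mu(Q)+\Big(\frac{p-1}p\,\bar\ell+\frac{\rho-1}{2p}\Big)\mu,
\qquad\bar\ell=\frac1\rho\sum_\ell\ell\,r_\ell .
\end{equation}

For a down-set $\Delta$, the sum $\sum_{a\in\Delta}|a|$ counts the pairs
in $\Delta$ which differ in exactly one coordinate. By Lindsey's theorem
\cite{Li}, among the subsets of $\{0,\dots,p-1\}^n$ of a given size, an
initial lexicographic segment has the most such pairs. So the mean of
$|a|$ on $\Delta$ is at most the mean of the base $p$ digit sums of
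$0,\dots,|\Delta|-1$. The digit sum of $t$ is at most
$t/p+(1-1/p)(t\bmod p)$. Lemma \ref{initial}(1) now gives
$$\bar\ell\le\frac{\rho-1}{2p}+\frac{(p-1)^2}{2p}\le\frac{3(p-1)}4 .$$
Substituting in \eqref{average}, we get
$$\mu_{\min}(F^*W)\ge p\,\mu_{\min}(W)-(p-1)\Big(1-\frac1{4p}\Big)\mu .$$
By passing to Harder--Narasimhan quotients, this holds for every torsion
free $W$ of rank at most $p(p+1)/2$. Iterating it gives the lower bound
for $\nu_j$. The upper bound follows by duality.
\end{proof}

\begin{thm}\label{thmB1} If $\Omega^1_X$ is semi-stable with $\mu>0$ and
$n\le p(p+1)/2$, then $B^1_X$ and $B^n_X$ are stable.
\end{thm}

\begin{proof} We check \eqref{polygon}. Assume first that $n<2p$, or that
$n=2p\ge6$. By Lemma \ref{gaps} it suffices to check it for the numbers
$\lambda'_j=(2p+n+1-2j)\mu/(2p)$, whose sum is $n\mu$. The sequence
$p^j\lambda'_j$ is nondecreasing and not constant. Hence
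$\sum_{j\le s}\lambda'_j/\sum_{j\le s}p^{-j}$ is smaller for $s<n$ than
for $s=n$, as required.

In the remaining cases $p\ge5$ and $n>10$. Lemma \ref{quadratic} gives
$\lambda_1<2\mu$, which settles $s=1$, and $\lambda_n\ge\mu/(4p)$. For
$2\le s<n$ we have $(n-s)p^{s-1}\ge(n-2)p\ge4n$. Thus
$\lambda_{s+1}+\cdots+\lambda_n\ge p^{-s}n\mu$, which implies
\eqref{polygon}.
\end{proof}

\section{The stability of $B^i_X$}

Put $c_p=1-2(\log p)/p-1/p^2$, with the natural logarithm. This number is
positive and tends to $1$ as $p\to\infty$.

\begin{thm}\label{critBi} If $(n-1)(L_{\max}(\Omega^1_X)-\mu)<c_p\,\mu$,
then $B^i_X$ is stable for all $1\le i\le n$.
\end{thm}

We assume this hypothesis until the end of the proof. It implies
$\lambda_n\ge\mu-(n-1)(\lambda_1-\mu)>0$. Put $q=i-1$ and $m=n-i$, so that
$b=q-m$.

The degrees occurring in $A^i$ lie in $\{0,\dots,p\}^n$. To a degree $a$
we attach the sets
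$$O=\{j\mid a_j=0\},\quad S=\{j\mid0<a_j<p\},\quad T=\{j\mid a_j=p\}.$$
With $\epsilon_j=dx_j/x_j$, the space $A^i_a$ has the basis
$x^a\epsilon_I$, where $|I|=i$ and $T\subset I\subset T\cup S$. On it $d$
is the exterior product with $\theta=\sum_{j\in S}a_j\epsilon_j$. If
$S=\emptyset$, all forms of degree $a$ are closed and only $0$ is exact.
If $S\ne\emptyset$, the closed forms are exact, and for any $k\in S$ they
have the basis
\begin{equation}\label{basis}
x^a\,\theta\wedge\epsilon_T\wedge\epsilon_J,\qquad
J\subset S\setminus\{k\},\quad|J|=q-|T|.
\end{equation}
Put $u=q-|T|$ and $v=m-|O|$, so that $|S|=u+v+1$. Nonzero exact forms of
degree $a$ exist precisely when $u,v\ge0$. In that case we call the box
$\tau$ of all degrees with the given $(O,S,T)$ a \emph{cell of type}
$(u,v)$.

The exact forms with degree in $\tau$ span a space of dimension
$w(\tau)=(p-1)^{u+v+1}\binom{u+v}u$. The sum of $w(\tau)$ over the cells
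of type $(u,v)$ is
\begin{equation}\label{mass}
w(u,v)=c_0\binom qu\binom mv\int_1^p(y-1)^{u+v}dy,\qquad
c_0=\frac{n!}{q!\,m!}.
\end{equation}

Let $M$ be a graded space of exact $i$-forms closed under all
$\partial_j$. Put $f(\tau)=\sum_{a\in\tau}\dim M_a/w(\tau)$, and let
$\varphi(u,v)$ be the mean of $f$ over the cells of type $(u,v)$. For
$j\in S$, let $\tau_j^+$ and $\tau_j^-$ be obtained from $\tau$ by moving
$j$ to $T$ and to $O$ respectively. Define
$$P_j(\tau)=w(\tau_j^+)\big(f(\tau)-f(\tau_j^+)\big),\qquad
Q_j(\tau)=w(\tau_j^-)\big(f(\tau_j^-)-f(\tau)\big),$$
with $P_j=0$ if $u=0$ and $Q_j=0$ if $v=0$. Note that
\begin{equation}\label{ratio}
w(\tau_j^+)=\frac{u\,w(\tau)}{(u+v)(p-1)},\qquad
w(\tau_j^-)=\frac{v\,w(\tau)}{(u+v)(p-1)}.
\end{equation}
Let $P(\tau)$, $Q(\tau)$ be the sums over $j\in S$, and $\bP$, $\bQ$ their
sums over all cells. A single $P_j$ or $Q_j$ may be negative, but we have
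the following lemma.

\begin{lem}\label{local} On each cell, $\dim M_a$ is nonincreasing in each
coordinate. For every $k\in S$,
$$\sum_{j\in S\setminus k}P_j(\tau)\ge0,\qquad
\sum_{j\in S\setminus k}Q_j(\tau)\ge0 .$$
In particular $P(\tau)\ge\max\{0,P_k(\tau)\}$ and
$Q(\tau)\ge\max\{0,Q_k(\tau)\}$.
\end{lem}

\begin{proof} The operator $\partial_j$ is injective on $A^i_a$ when
$a_j\ge2$, which gives the first statement. For $j\in S$ let
$M_a^j\subset M_a$ consist of the forms divisible by $dx_j$. Let $a^+_j$
and $a^-_j$ be obtained from $a$ by replacing $a_j$ with $p$ and with $0$.
Powers of $\partial_j$ give injections
$$M_{a_j^+}\to M_a^j,\qquad M_a/M_a^j\to M_{a_j^-}.$$

Order the basis \eqref{basis}. The elements of $M_a$ have $\dim M_a$
different leading sets $J$, each of size $u$. For $j\ne k$, the leading
sets of the elements of $M_a^j$ contain $j$. Hence
$\sum_{j\ne k}\dim M_a^j\le u\dim M_a$, and so
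$$\sum_{j\ne k}\dim M_{a_j^+}\le u\dim M_a,\qquad
\sum_{j\ne k}\dim M_{a_j^-}\ge v\dim M_a .$$
Now sum over $a\in\tau$ and use \eqref{ratio}.
\end{proof}

Grouping the cells by type, we have
\begin{equation}\label{PQ}
\begin{aligned}
\bP&=\sum_{u<q,\,v}(q-u)\,w(u,v)\big(\varphi(u+1,v)-\varphi(u,v)\big),\\
\bQ&=\sum_{u,\,v<m}(m-v)\,w(u,v)\big(\varphi(u,v)-\varphi(u,v+1)\big),
\end{aligned}
\end{equation}
and every term is nonnegative. So $\varphi$ is nondecreasing in $u$ and
nonincreasing in $v$.

We want a lower bound for
$$\delta(M):=\mu(B^i_X)\dim M-\frac1p\sum_a(a\cdot\lambda)\dim M_a .$$
At the center of a cell, $a\cdot\lambda=p(n\mu+\lambda_T-\lambda_O)/2$.
Hence
\begin{equation}\label{delta}
\delta(M)=\bR+\frac12\sum_\tau w(\tau)f(\tau)
(\kappa b\mu-\lambda_T+\lambda_O),
\end{equation}
where
$$\bR=\frac1p\sum_\tau\sum_{j\in S}\lambda_j\sum_{a\in\tau}
\Big(\frac p2-a_j\Big)\dim M_a .$$
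By Lemma \ref{local} each inner sum is nonnegative, and $\bR=0$ only if
$\dim M_a$ is constant on each cell. We write $\lambda_j=\mu+\eta_j$ and
treat the two parts of the sum in \eqref{delta} separately.

\begin{lem}\label{balanced} We have
$$\sum_\tau w(\tau)f(\tau)(\kappa b-|T|+|O|)\ge
\frac p{p-1}\,c_p\,(\bP+\bQ).$$
\end{lem}

\begin{proof} Put
$$\Phi(y,z)=y^{-q}z^{-m}\sum_{u,v}\binom qu\binom mv(y-1)^u(z-1)^v
\varphi(u,v).$$
Let $\Phi_0,\Phi_1,\Phi_2$ be the restrictions of $\Phi$,
$\partial\Phi/\partial y$, $-\partial\Phi/\partial z$ to $z=y$. Then
$\Phi_0'=\Phi_1-\Phi_2$ and
$$y^n\Phi_1=\sum_{u<q,\,v}(q-u)\binom qu\binom mv(y-1)^{u+v}
\big(\varphi(u+1,v)-\varphi(u,v)\big),$$
with the analogous formula for $y^n\Phi_2$. So $y^n\Phi_1$ and
$y^n\Phi_2$ are nonnegative and nondecreasing on $[1,p]$. By \eqref{mass}
and \eqref{PQ}, their integrals are $\bP/c_0$ and $\bQ/c_0$.
Differentiation also gives
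$$y^{n-1}(y-1)(\Phi_1+\Phi_2)=\sum_{u,v}\binom qu\binom mv(y-1)^{u+v}
\varphi(u,v)\Big(u-v-b+\frac by\Big).$$

Let $G(y)=\int_1^yz^{n-1}(1/z-\kappa)\,dz$, so that $G(1)=G(p)=0$. Since
$|O|-|T|=u-v-b$, the sum in the lemma is $c_0$ times
\begin{align*}
&\int_1^p\big(y^{n-1}(y-1)(\Phi_1+\Phi_2)-b\,G'\Phi_0\big)dy\\
&\qquad=\int_1^p\big(y^{n-1}(y-1)(\Phi_1+\Phi_2)
+b\,G\,(\Phi_1-\Phi_2)\big)dy .
\end{align*}
On $[1,p]$ we have $0\le(n-1)G\le y^{n-1}-y^n/p$. The first inequality
holds because $G'$ changes sign once, from positive to negative. In the
second, the difference of the two sides is an affine function of $y^n$
which is positive at $y=1$ and zero at $y=p$.

As $|b|\le n-1$, the integral is at least
$$\int_1^p\Big(1+\frac1p-\frac2y\Big)\cdot y^n(\Phi_1+\Phi_2)\,dy .$$
Both factors are nondecreasing, and the first has mean $pc_p/(p-1)$.
Chebyshev's integral inequality finishes the proof.
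\end{proof}

\begin{lem}\label{unbalanced} We have
$$\sum_\tau w(\tau)f(\tau)(\eta_T-\eta_O)\le
\frac p{p-1}\,(n-1)\eta_1\,(\bP+\bQ).$$
\end{lem}

\begin{proof} Define $\gamma_0=0$ and $\gamma_t=(1-\gamma_{t-1})/(p-1)$,
so that $0\le\gamma_t\le1/(p-1)$. Put $\chi(0,0)=0$, and otherwise
$\chi(u,v)=\gamma_{u+v}(u-v)/(u+v)$. For $u+v>0$, substitution shows that
$$\chi(u,v)=\frac{u\,(1-\chi(u-1,v))-v\,(1+\chi(u,v-1))}{(u+v)(p-1)}.$$
Here and below, terms with a negative argument are omitted. We claim that
the sum in the lemma equals
$$-\sum_\tau\sum_{j\in S}\eta_j\Big(\big(1-\chi(u-1,v)\big)P_j(\tau)+
\big(1+\chi(u,v-1)\big)Q_j(\tau)\Big).$$
Indeed, by \eqref{ratio}, the coefficient of $w(\tau)f(\tau)$ in this
expression is $-\chi\eta_S+(1-\chi)\eta_T-(1+\chi)\eta_O$ with
$\chi=\chi(u,v)$. This is $\eta_T-\eta_O$ because $\sum\eta_j=0$.

The factors $1\pm\chi$ lie between $0$ and $p/(p-1)$. By Lemma
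\ref{local} and $\sum_{j=1}^n(\eta_1-\eta_j)=n\eta_1$, we have
$$-\sum_{j\in S}\eta_jP_j=\sum_{j\in S}(\eta_1-\eta_j)P_j-\eta_1P
\le(n-1)\eta_1P .$$
The same holds for $Q$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critBi}] The two lemmas and
\eqref{delta} give
\begin{equation}\label{main}
\delta(M)\ge\bR+\frac12\big(c_p\mu-(n-1)(\lambda_1-\mu)\big)(\bP+\bQ)
\ge0 .
\end{equation}
Suppose that $\delta(M)=0$. Then $\dim M_a$ is constant on each cell, and
all $P_j(\tau)$, $Q_j(\tau)$ vanish by Lemma \ref{local}. Every cell is
reached from the cell $S=\{1,\dots,n\}$ by moves $\tau\mapsto\tau_j^\pm$,
so $f$ is constant. On a cell of type $(0,0)$ the exact forms of each
degree form a line, so $f$ is $0$ or $1$.

Thus $\delta(M)>0$ unless $M$ is zero or contains all exact forms. We
apply this to $M=\ini(\sE)$ for $\sE\subset B^i_X$, and conclude by Lemma
\ref{initial}.
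\end{proof}

\begin{cor}\label{corBi} If $\Omega^1_X$ is semi-stable with $\mu>0$ and
$p>n^2$, then $B^i_X$ is stable for all $1\le i\le n$.
\end{cor}

\begin{proof} For $n=2$ use Theorem \ref{thmB1}. For $n\ge3$ we have
$p\ge11$. By Lemma \ref{gaps}, $n<\sqrt p$ and $\log p\le\frac34\sqrt p$,
\begin{equation}\label{quarter}
c_p\mu-(n-1)(\lambda_1-\mu)\ge
\Big(\frac12-\frac1{2\sqrt p}-\frac1{2p}-\frac1{p^2}\Big)\mu>\frac\mu4 .
\end{equation}
So Theorem \ref{critBi} applies.
\end{proof}

\section{The stability of $Z^i_X$}

\begin{thm}\label{thmZ} Let $\Omega^1_X$ be semi-stable with $\mu>0$, and
let $0<i<n$. Assume that $p>n^2$, or that $n=2$, or that $\Omega^1_X$ is
strongly semi-stable. Then $Z^i_X$ is stable if $2i\ge n$, and also if
$p=2$ and $2i=n-1$. In all other cases it is not semi-stable, and its
Harder--Narasimhan filtration is $0\subset B^i_X\subset Z^i_X$.
\end{thm}

\begin{proof} Under each assumption, $B^i_X$ is stable by the previous
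sections, and $\Omega^i_X$ is semi-stable. For $p>n^2$ the latter follows
from the low height theorem of \cite{IMP}: the $i$-th exterior power of a
semi-stable bundle of rank $n$ is semi-stable if $i(n-i)<p$.

By \eqref{slope}, $i\mu-\mu(B^i_X)=(1+(1-\kappa)b)\mu/2$. This is positive
for $b\ge-1$. Let $b\le-2$, so that $n\ge3$. If $p\ge3$, then
$\kappa<1/2$ and the difference is negative. If $p=2$, it is positive for
$b=-2$ since $\kappa>1/2$, and negative for $b\le-3$ since then $n\ge4$
and $\kappa<2/3$. This proves the last assertion.

Write $\mu_B=\mu(B^i_X)$ and $\mu_Z=\mu(Z^i_X)$. In the cases where
stability is claimed, we have $\mu_B<\mu_Z<i\mu$. These cases are treated
in the three lemmas below.
\end{proof}

We fix a nonzero saturated subsheaf $\sE\subsetneq Z^i_X$ and put
$h=\binom ni$. We have $\ini(\sE)=M\oplus M^\circ$, where $M$ consists of
exact forms and $M^\circ$ is spanned by some of the $h$ forms
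$\bigwedge_{j\in I}x_j^{p-1}dx_j$ with $|I|=i$. The space $M$ is closed
under the $\partial_j$, and we use the notation of Section 3 for it.

If $M^\circ$ contains the form of index $I$, then differentiation shows
that $f=1$ on every cell with $S\cup T=I$. In particular $M\ne0$.

\begin{lem} If $\Omega^1_X$ is semi-stable, $n\ge3$, $p>n^2$ and
$n/2\le i<n$, then $\mu(\sE)<\mu_Z$.
\end{lem}

\begin{proof} We first refine \eqref{main}, for any $M$ as in Section 3.
Let $f_I$ be the value of $f$ on the cell with $S=I$, $T=\emptyset$, where
$|I|=i$. Put $f_*=\varphi(q,m)$ and $\bar f=\dim M/\rk B^i_X$.

On the cell of $f_I$ the exact forms of each degree form a line, so $M$
defines a down-set of density $f_I$. A coordinate line containing $t$ of
its points contributes $t(p-1-t)/2$ to the inner sum in $\bR$. The
Efron--Stein inequality says that the variance of a function on a product
is at most the sum of its mean variances in the coordinate directions.
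Hence this cell contributes at least
$\lambda_n(p-1)^{i+1}f_I(1-f_I)/(2p)$ to $\bR$. Since $i\ge2$ and
$\lambda_n\ge\mu/2$, \eqref{main} and \eqref{quarter} give
\begin{equation}\label{refined}
\frac{8\,\delta(M)}{(p-1)^2\mu}\ge\sum_If_I(1-f_I)+
\frac{\bP+\bQ}{(p-1)^2}.
\end{equation}

By \eqref{mass}, all $w(q,v)$ and $w(u,m)$ are at least $h(p-1)^2$. Since
$\bar f\ge\varphi(0,m)$, \eqref{PQ} gives
$$h(f_*-\bar f)\le\bP/(p-1)^2 .$$
Next, start from the cell $S=\{1,\dots,n\}$ and move $m$ indices to $O$,
one at a time and uniformly at random. We end at the cell of $f_I$ for a
uniformly random $I$. In the step which arrives at type $(q,v)$, the mean
absolute change of $f$ is $\sum_{\tau,j}|Q_j(\tau)|/((m-v)w(q,v))$, where
$\tau$ has type $(q,v+1)$. Lemma \ref{local} gives $|Q_j|\le2Q-Q_j$, so
$\sum_j|Q_j|\le2nQ$. Therefore
$$\sum_I|f_I-f_*|\le2n\bQ/(p-1)^2 .$$

Both $f_I(1-f_*)$ and $f_*(1-f_*)$ are at most $f_I(1-f_I)+|f_I-f_*|$.
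It follows that $(1-f_*)\sum f_I$ and $f_*h(1-\bar f)$ are at most $2n$
times the right side of \eqref{refined}. With
$\Lambda=(p-1)^2\mu/(40n)$ we obtain
\begin{equation}\label{two}
\begin{aligned}
\delta(M)&\ge\Lambda\sum\nolimits_If_I&&\text{if }f_*\le3/5,\\
\delta(M)&\ge\Lambda h(1-\bar f)&&\text{if }f_*\ge2/5.
\end{aligned}
\end{equation}
Moreover $\lambda_1+\cdots+\lambda_i\le(i+1/8)\mu$ by Lemma \ref{gaps},
and $\mu_Z>(n-\kappa)\mu/2$ with $\kappa<3/22$. Thus
\begin{equation}\label{excess}
i\mu-\mu_Z\le\lambda_1+\cdots+\lambda_i-\mu_Z<
\Big(\frac n2-\frac34\Big)\mu<\Lambda .
\end{equation}
The last inequality uses $p\ge11$ for $n=3$, and $\Lambda\ge n^3\mu/40$
for $n\ge4$.

We return to $\ini(\sE)=M\oplus M^\circ$. We have
$\dim M^\circ\le\sum f_I$. If $f_*\le3/5$, then Lemma \ref{initial},
\eqref{two} and \eqref{excess} give
$$\deg\sE-\mu_Z\rk\sE\le-\delta(M)-(\mu_Z-\mu_B)\dim M+
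\Lambda\dim M^\circ<0 .$$

If $f_*>3/5$, put $\sE'=\sE\cap B^i_X$,
$\sE''=\sE/\sE'\subset\Omega^i_X$ and $M'=\ini(\sE')$. Then $M'\subset M$
has codimension at most $h$, and $h/w(q,m)=n/(i(p-1)^n)<1/5$. So the second
line of \eqref{two} applies to $M'$. Write $\bar f'=\rk\sE'/\rk B^i_X$.
From $\mu(\sE'')\le i\mu$ and $(\mu_Z-\mu_B)\rk B^i_X=(i\mu-\mu_Z)h$ we get
$$\deg\sE-\mu_Z\rk\sE\le-\Lambda h(1-\bar f')+
(i\mu-\mu_Z)(\rk\sE''-h\bar f').$$
If $\bar f'<1$, this is negative by \eqref{excess}. If $\bar f'=1$, it is
negative because $\rk\sE''<h$.
\end{proof}

\begin{lem} If $\Omega^1_X$ is strongly semi-stable, $n\ge3$ and
$\mu_B<i\mu$, then $\mu(\sE)<\mu_Z$.
\end{lem}

\begin{proof} Now all $\lambda_j=\mu$. Add the point $(-1,0)$ to the set
of types, with $w(-1,0)=h$ and $\varphi(-1,0)=\dim M^\circ/h$. The
observation before the previous lemma gives
$\varphi(-1,0)\le\varphi(0,0)$. Put $\sigma(u,v)=(n+b-u+v)\mu/2$. By Lemma
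\ref{initial},
\begin{equation}\label{sigma}
\deg\sE-\mu_Z\rk\sE\le-\bR+\sum_{u,v}w(u,v)\varphi(u,v)
\big(\sigma(u,v)-\mu_Z\big).
\end{equation}
All means below are taken with the weights $w$. The mean of $\sigma$ is
$\mu_Z$, and it is $\mu_B$ if the new point is omitted.

Call a set of types \emph{closed} if it is stable under increasing $u$ and
decreasing $v$ within the set of types. It suffices to show that $\sigma$
has mean less than $\mu_Z$ on every nonempty proper closed set $J$.
Indeed, the sets $\{\varphi\ge t\}$ are closed, so the sum in
\eqref{sigma} is then negative unless $\varphi$ is constant. If $\varphi$
is constant, the sum is zero and $0<\varphi<1$, so $\bR=\delta(M)>0$.

We adapt the monotonicity argument of Efron \cite{E}. Let $\Pi$ be the
rectangle $[0,q]\times[v_0,m]$, where $v_0$ is $0$ or $1$. The ratio
$$\frac{w(u,v-1)}{w(u,v)}=\frac1{(m-v+1)(p-1)}\Big(v+\frac v{u+v}\Big)$$
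increases along each diagonal $u-v=c$. This remains true at the ends if
$w$ is taken to be $0$ outside $\Pi$. Hence the distribution of $u$ on the
diagonal $c+1$ of $\Pi$ stochastically dominates its distribution on the
diagonal $c$. By symmetry, the reverse holds for $v$. If we couple the two
diagonals by quantiles, then passing from $c$ to $c+1$ does not decrease
$u$ and does not increase $v$. So the density of $J$ on the diagonal $c$
is nondecreasing in $c$, while $\sigma$ decreases with $c$. Therefore
$\sigma$ has at most its $\Pi$-mean on $J\cap\Pi$, and at least its
$\Pi$-mean on $\Pi\setminus J$.

If $(-1,0)\notin J$, we take $v_0=0$ and see that the mean on $J$ is at
most $\mu_B$. Otherwise $J$ contains the whole row $v=0$. This row
corresponds to the forms $g\,dx_I$ with $g$ involving only the $x_j$,
$j\in I$, so its mean is $i(p+1)\mu/(2p)$. We claim that this is at most
$\mu_B$, that is, $i+i/p\le n+\kappa b$. There are three cases.
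\begin{itemize}
\item If $b\ge0$, the difference is at least $m-(m+1)/p\ge0$.
\item If $b=-1$, it is $i(1-1/p)-\kappa>0$, since $i\ge2$.
\item If $b=-2$ and $p=2$, it is $i/2+1-2\kappa>0$, since $\kappa<3/4$.
\end{itemize}
So the mean on the rectangle $v\ge1$ exceeds $\mu_Z$. Taking $v_0=1$, we
see that the same holds on the complement of $J$, as required.
\end{proof}

\begin{lem} If $n=2$ and $\Omega^1_X$ is semi-stable, then
$\mu(\sE)<\mu_Z$.
\end{lem}

\begin{proof} For $p>3$ this is \cite[Theorem 3.2]{S3}. For $p=2,3$ we
have $\mu_Z=4\mu/5$. The degrees of the closed $1$-forms are $(p,0)$,
$(0,p)$ and the nonzero points of $\{0,\dots,p-1\}^2$, each with
multiplicity one. The degrees of $\ini(\sE)$ form a downward closed subset
$\Delta$ of this set. We call $a\cdot\lambda$ the weight of $a$.

Let $p=3$, so that $5\mu/6\le\lambda_j\le7\mu/6$. We need the mean weight
of $\Delta$ to be less than $12\mu/5$. If $\Delta$ lies on an axis, this
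mean is at most $7\mu/3$. Otherwise the complement of $\Delta$ lies in
$|a|\ge2$. Points with $|a|\ge3$ have weight at least $5\mu/2$. The three
points with $|a|=2$ each have weight below $12\mu/5$, by $6\mu/5$ in
total. If the complement contains one of them, it contains $(2,2)$, whose
weight exceeds $12\mu/5$ by $8\mu/5$. So the complement has mean weight
greater than $12\mu/5$.

Let $p=2$, so that $\lambda_1\le5\mu/4$. In ranks $1$ and $3$, the total
weight of $\Delta$ is at most $\lambda_1<8\mu/5$ and
$2\mu+2\lambda_1<24\mu/5$ respectively. In rank $2$, the inclusions
$\sF_0\subset\Omega^1_X$ and $\sF_1\subset\sF_0\otimes\Omega^1_X$ give
$2\deg\sE\le3\mu<16\mu/5$. In rank $4$ it suffices to show
$\deg(Z^1_X/\sE)\ge\mu$. If $B^1_X\subset\sE$, this follows from the
semi-stability of $\Omega^1_X$. Otherwise $\sE\cap B^1_X$ has rank $2$, and
degree at most $\mu$ by Lemma \ref{initial}, while $\deg B^1_X=2\mu$.
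\end{proof}

\begin{rmk} In Section 5 of the arXiv version of \cite{LY} it is stated
that $Z^i_X$ is never semi-stable for $1\le i<n/2$. The case $p=2$,
$2i=n-1$ must be excluded from that statement. For example, if $p=2$ and
$n=3$, then $\mu(B^1_X)=6\mu/7<\mu$.
\end{rmk}

\section{The failure of semi-stability in high dimension}

\begin{thm}\label{thmEx} In each of the following cases there is a smooth
projective polarized variety $X$ of dimension $n$ over $k$ such that
$\Omega^1_X$ is stable of positive slope and $B^i_X$ is not semi-stable:
\begin{itemize}
\item[(1)] $p\ge11$, $i=1$ and $n=9p^2+3$;
\item[(2)] $p$ is arbitrary, $i=1$ and $n=10p^6+5$;
\item[(3)] $p\ge19$, $i=\lceil2\sqrt p\,\rceil$ and $n=2i+1$.
\end{itemize}
\end{thm}

The variety $X$ will be birational to a vector bundle over a product of
curves. We also use slopes with respect to real nef divisors and classes
of curves, and the following form of the openness of stability (compare
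\cite{GKP}).

\begin{lem}\label{open} Let $\sF$ be a bundle on a smooth projective
variety of dimension $n$. Let $D_1,\dots,D_l$ be nef divisors, and put
${\rm H}_t=\sum t_jD_j$ for $t\in\mathbb R_{\ge0}^l$. For each $t$ there
are $\delta>0$ and a neighborhood $U\subset\mathbb R^l_{\ge0}$ of $t$ with
the following property. If $G\subset\sF$ and
$\mu_{{\rm H}_t}(G)<\mu_{{\rm H}_t}(\sF)$, then
$\mu_{{\rm H}_{t'}}(G)\le\mu_{{\rm H}_{t'}}(\sF)-\delta$ for all
$t'\in U$.
\end{lem}

\begin{proof} Expand ${\rm H}_t^{n-1}=\sum c_J(t)D_J$ in monomials in the
$D_j$. The numbers $\delta_J(G)=\mu_{D_J}(G)-\mu_{D_J}(\sF)$ have bounded
denominators. They are bounded above, since $\sF$ embeds in a sum of
copies of a line bundle. So the negative values of
$\sum c_J(t)\delta_J(G)$ are bounded away from $0$. Given
$\varepsilon>0$, for $t'$ near $t$ we can write
$c_J(t')=(1-\varepsilon)c_J(t)+c'_J$ with $c'_J\ge0$ and
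$c'_J=O(\varepsilon)$. Taking $\varepsilon$ small proves the lemma.
\end{proof}

\begin{prop}\label{realize} Let $C$ be a curve of genus at least $2$, let
$Y=C^s$, and write $\Omega^1_Y=\omega_1\oplus\cdots\oplus\omega_s$. Let $V$
be a $K_Y$-semi-stable bundle on $Y$ of rank $r\ge2$ with numerically
trivial Chern classes, and let $\varepsilon>0$. Then there are a smooth
projective birational model $f:X\to Y$ of ${\rm Spec}(\Sym V)\to Y$, a
positive real multiple ${\rm H}$ of an ample divisor on $X$, and a divisor
$N$ on $X$ with all coefficients divisible by $p$, such that:
\begin{itemize}
\item[(a)] $\Omega^1_X$ is stable;
\item[(b)] the translation vector fields along the fibers define a regular
map $f^*V^\vee\to T_X(N)$;
\item[(c)] $\mu(\Omega^1_X)$, $\deg N$ and all $\deg f^*\omega_j$ are
within $\varepsilon$ of $1$.
\end{itemize}
\end{prop}

\begin{proof} Put $n=r+s$. We omit pull-backs of divisors when no
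confusion can arise, and write $f$ for each projection to $Y$.

\emph{Step 1: a semi-stable logarithmic cotangent bundle.}
Let $\mathbb P={\rm Proj}\,\Sym(V\oplus\sO_Y)$, with hyperplane at
infinity $D$. Fix $a_0$ such that $D+a_0K_Y$ is ample, and let
$\xi=D+aK_Y$ with $a\gg0$. As the Chern classes of $V$ vanish numerically,
$$\beta:=f_*\xi^{n-1}\equiv\binom{n-1}{s-1}(aK_Y)^{s-1},\quad
\xi^n=\binom ns(aK_Y)^s,\quad D\cdot\xi^{n-1}=\frac rn\,\xi^n .$$

Let $\Gamma$ be the intersection of $r$ general members of $|2\xi|$. It is
smooth, irreducible, transversal to $D$ and generically \'etale over $Y$.
Let $Z\to\mathbb P$ be its blow-up, $E$ the exceptional divisor, $B=D+E$
and $\sF=\Omega^1_Z(\log B)$. Outside codimension $2$ there is an exact
sequence
\begin{equation}\label{logseq}
0\to f^*\Omega^1_Y\to\sF\to f^*V(E-D)\to0 .
\end{equation}
Indeed, $\Omega^1_{\mathbb P/Y}(\log D)=f^*V(-D)$. Where $\Gamma$ is given
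by relative coordinates $z_1=\cdots=z_r=0$, the relative logarithmic forms
at a general point of $E$ are generated by the $dz_j/z_1$.

The class $\zeta=2\xi-E$ is base point free, $\zeta^r=0$, and
$\zeta+t\xi$ is ample for $t>0$. Scale $(\zeta+t\xi)^{n-1}$ so that its
image in $\mathbb P$ is $\xi^{n-1}$. The resulting class is determined by
its degree on $E$. As $t\to\infty$ and $t\to0$ it tends to
$\gamma_\infty=\xi^{n-1}$ and $\gamma_0=2^{1-r}\zeta^{r-1}\xi^s$, whose
degrees on $E$ are $0$ and $2\xi^n$. So for $0<\vartheta<1$ the class
$\gamma=(1-\vartheta)\gamma_\infty+\vartheta\gamma_0$ equals
${\rm H}^{n-1}$ for a real ample class ${\rm H}$. Define $\vartheta$ by
$(E-D)\cdot\gamma=\mu_\beta(\Omega^1_Y)$. Then $\vartheta\to r/(2n)$ as
$a\to\infty$, so $0<\vartheta<1/2$ for large $a$. The outer terms of
\eqref{logseq} now have the same slope.

We show that $f^*W$ is $\gamma$-semi-stable for $W=V$ and
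$W=\Omega^1_Y$. Fix a divisor $A$ on $Y$ such that all
$\bigwedge^\rho W^\vee\otimes\sO(A)$ are globally generated. Let
$G\subset f^*W$ be saturated. If its generic fiber is defined over $k(Y)$,
then $G$ is a pull-back outside codimension $2$, and
$\mu_\gamma(G)\le\mu_\beta(W)$. Otherwise some ratio of Pl\"ucker
coordinates of $G$ is nonconstant on the generic fiber of $\mathbb P$. So
$A-c_1(G)$ is represented by an effective divisor whose direct image in
$\mathbb P$ has a component dominating $Y$. Such a component has
$\xi$-degree at least $(a-a_0)^s$. Hence
$$\deg_\gamma G\le A\cdot\beta-(a-a_0)^s/2,$$
which is negative for large $a$, while $\mu_\beta(W)\ge0$.

Thus $\sF$ is semi-stable. We rescale ${\rm H}$ so that
$\mu(\sF)=\deg(E-D)=\deg f^*\omega_j=1$.

\emph{Step 2: making it stable.}
Take a Jordan--H\"older filtration $\sF^k$ of $\sF$, and a point
$z\notin B$ at which its quotients are locally free. Every saturated
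$G\subset\sF$ of slope $1$ is a subbundle near $z$. To see this, put
$G^k=G\cap\sF^k$. Then $G^k/G^{k-1}$ is zero or agrees with
$\sF^k/\sF^{k-1}$ in codimension $1$. By induction $\sF/G^{k-1}$ is a
bundle near $z$, so its saturated subsheaf $G^k/G^{k-1}$ is reflexive
there. It is therefore zero or equal to $\sF^k/\sF^{k-1}$ near $z$.

Let $Z'\to Z$ be the blow-up of $z$, with exceptional divisor $E_z$. Then
$\sF'=\Omega^1_{Z'}(\log B)$ is the kernel of the residue map
$\sF(E_z)\to\sO_{E_z}$. For $G$ as above of rank $\rho$, the residue is
nonzero on $G(E_z)$. So the corresponding saturated subsheaf of $\sF'$ has
first Chern class $c_1(G)+(\rho-1)E_z$. Its slope with respect to
${\rm H}-tE_z$ is $1+(1-1/\rho)t^{n-1}$, which is less than the slope of
$\sF'$ if $\rho<n$. Lemma \ref{open} takes care of the subsheaves of slope
less than $1$. So $\sF'$ is stable for small $t>0$.

We replace $Z$ and $\sF$ by $Z'$ and $\sF'$. By Lemma \ref{open} we may
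replace ${\rm H}$ by a rational ample class close to ${\rm H}-tE_z$. With
$N_0=E-D+pE_z$, the translation vector fields give a regular map
$f^*V^\vee\to\sF^\vee(N_0)$.

\emph{Step 3: removing the logarithmic poles.}
Take a general $\Sigma\in|l{\rm H}|$ with $l$ large and divisible. Then
$B+\Sigma$ has simple normal crossings and $L=p\Sigma-B$ is very ample.
The ideal $\sJ=\sO(-B)+\sO(-p\Sigma)$ is monomial. By \cite{Go}, there is
a composition $\pi:X\to Z$ of blow-ups with smooth centers such that
$\sJ\sO_X=\sO_X(-R)$ is invertible. The effective divisors $B'=\pi^*B-R$
and ${\rm H}_0=p\pi^*\Sigma-R$ are disjoint, and
${\rm H}_0\sim\pi^*L+B'$. So ${\rm H}_0$ is base point free,
${\rm H}_0\cdot B'=0$, and
\begin{equation}\label{H0}
{\rm H}_0^{n-1}=\pi^*L^{n-1}+B'\cdot\pi^*L^{n-2}.
\end{equation}

We claim that $\Omega^1_X$ and $\pi^*\sF$ agree along every prime divisor
of nonzero ${\rm H}_0$-degree. The class ${\rm H}_0$ comes from the
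blow-up $X_0$ of $\sJ$, so such a divisor is not contracted in $X_0$. It
is not a component of $B'$ either. So it does not lie over $B$, in which
case the claim is clear, or it is an exceptional divisor of $X_0\to Z$.
In the latter case let $y_1,y_2$ be local equations of $B,\Sigma$. At a
general point of the divisor, $X_0$ is smooth, the unit $y=y_1/y_2^p$
replaces $y_1$ as a coordinate, and $dy_1/y_1=dy/y$. This proves the
claim.

Fix $A$ on $Z$ such that all $\bigwedge^\rho\sF^\vee\otimes\sO(A)$ are
globally generated. Let $G\subsetneq\pi^*\sF$ be nonzero and saturated,
and let $G_Z\subset\sF$ be the corresponding saturated subsheaf. The
Pl\"ucker coordinates form a linear system in $|\pi^*A-c_1(G)|$ without
fixed components. So this class is nonnegative on $B'\cdot\pi^*L^{n-2}$,
and \eqref{H0} gives
$$\deg_{{\rm H}_0}G\le\deg_LG_Z+A\cdot B\cdot L^{n-2}.$$
By Lemma \ref{open}, $\mu_L(G_Z)\le\mu_L(\sF)-\delta(pl)^{n-1}$ for large
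$l$, with $\delta>0$ independent of $G$ and $l$. Also
$A\cdot B\cdot L^{n-2}$ and $\mu_{{\rm H}_0}(\pi^*\sF)-\mu_L(\sF)$ are
$O(l^{n-2})$. So for large $l$ the bundle $\pi^*\sF$, and hence
$\Omega^1_X$, is ${\rm H}_0$-stable.

The local description above shows that the coefficients of $\pi^*N_0$
along the divisors of nonzero ${\rm H}_0$-degree are divisible by $p$. By
increasing the other coefficients we obtain a divisor $N$ of the same
degree, divisible by $p$ and satisfying (b). Finally we add a small
rational ample class to ${\rm H}_0/(pl)$. Then (a) holds by Lemma
\ref{open}. All changes in the degrees after Step 1 can be made
arbitrarily small, so (c) holds.
\end{proof}

The bundles $V$ come from curves of the kind studied by Tango \cite{T}.
Let $C$ be the smooth projective curve $y^p-y=x^{3p^2-2p-1}$. It has one
point $\infty$ at infinity, and ${\rm div}(dx)=p^2(3p-5)\,\infty$. Put
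$\sM=\sO_C(\frac12p(3p-5)\,\infty)$. Then $\sM^{2p}\cong\omega_C$, and
$\sM^2$ is a $p$-th power. Multiplication by $dx$, followed by the Cartier
operator, gives a map
$${\rm tr}:F_*\sO_C\cong F_*\omega_C\otimes\sM^{-2}\to\sM^{2p-2}$$
with ${\rm tr}(1)=0$ and ${\rm tr}(x^{p-1})\ne0$.

For $2\le r\le p$, let $U_r\subset F_*\sO_C$ be the subbundle generically
spanned by $1,x,\dots,x^{r-1}$. Since ${\rm div}(dx)$ is divisible by $p$,
near any point we have $x=g_0^p+g_1^pt$, with $g_0,g_1$ rational functions
and $t$ a local parameter. So $U_r$ has the local basis
$1,t,\dots,t^{r-1}$, and the canonical filtration induces on $F^*U_r$ a
filtration with quotients $\sO_C,\omega_C,\dots,\omega_C^{r-1}$. Thus
$\mu(U_r)=(r-1)\deg\sM$. By \cite[Corollary 2.4]{S3}, a subsheaf of
$F_*\sO_C$ of rank $\rho$ has slope at most $(\rho-1)\deg\sM$. Hence
$U'_r=U_r\otimes\sM^{1-r}$ is semi-stable of degree $0$.

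On $Y=C^s$, the bundle $U'=U'_{r_1}\boxtimes\cdots\boxtimes U'_{r_s}$ has
numerically trivial Chern classes. It is $K_Y$-semi-stable, because it is
semi-stable on all coordinate curves.

\begin{proof}[Proof of Theorem \ref{thmEx}]
In case (1) take $s=3$, $(r_1,r_2,r_3)=(p,p,9)$, $\ell=p$ and $V=U'$. In
case (2) take $s=5$, all $r_j=p$, $\ell=10p$ and $V=U'^{\oplus\ell}$.
Multiplication in $F_*\sO_Y$, followed by ${\rm tr}$ on each factor, gives
a nonzero symmetric $\ell$-linear form
$$U'^{\otimes\ell}\to\sA:=\boxtimes_{j=1}^s\sM^{2p-2-\ell(r_j-1)} .$$
It defines a nonzero map $\phi:\Sym^\ell V\to\sA$. In case (2) we first
project to the part which is linear in each summand of $V$. The map $\phi$
kills all multiples of $p$-th powers of linear forms. This is clear in
case (2), and follows from ${\rm tr}(1)=0$ in case (1).

Let $(X,{\rm H},N)$ be given by Proposition \ref{realize}. A local basis
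$z_j$ of $V$ gives coordinates on the fibers. Consider the operator
$$\Theta=\sum_{|a|=\ell,\ a_j<p}\frac{\phi(z^a)}{a!}\,
\Big(\frac\partial{\partial z}\Big)^a .$$
It does not depend on the basis, since it applies $\phi$ to the term of
degree $\ell$ in the Taylor expansion along the fibers. A local equation
$g$ of $N$ can be chosen to be a $p$-th power. It then commutes with
derivations, and each $g\,\partial/\partial z_j$ is regular. So $\Theta$
maps $\sO_X$ to $f^*\sA(\ell N)$.

Write $f^*\sA(\ell N)=F^*\sL$. Since $\Theta$ is linear over $p$-th powers
and $\Theta(1)=0$, it induces
$$B^1_X\to B^1_X\otimes\sL .$$
This map is nonzero. Indeed, $\Theta$ is nonzero and $k(Y)$-linear, so its
image is not contained in a line over $k(X)^p$. As $\varepsilon\to0$, the
number $p\deg\sL$ tends to
$$\frac{s(p-1)}p-\frac\ell{2p}\sum_j(r_j-1)+\ell .$$
This equals $-3/p$ in case (1) and $30-15p-5/p$ in case (2). So
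$\deg\sL<0$ for small $\varepsilon$, and $B^1_X$ is not semi-stable.

In case (3) we have $2i\le p$. Take $s=1$ and $V=U'_{2i}$, and apply
Proposition \ref{realize}. The filtration of $F^*U_{2i}$ gives a surjection
$F^*\bigwedge^iU_{2i}\to\omega_C^{i(i-1)/2}$. By adjunction we get a
nonzero map
$$\textstyle\bigwedge^iV\to W_0:=F_*\big(\omega_C^{i(i-1)/2}\big)\otimes
\sM^{i(1-2i)} .$$
The canonical filtration of $F^*W_0$ has line bundle quotients, of degree
at most $(p-1-i^2/2)\deg\omega_C\le-(p+1)\deg\omega_C$. Put
$W=f^*W_0(iN)$. For small $\varepsilon$,
$$L_{\max}(W)\le i\deg N-(1+1/p)\deg f^*\omega_C<(i-1)\mu .$$

By (b) there is a generically surjective map
$\Omega^i_X\to(f^*\bigwedge^iV)(iN)$, and hence a nonzero map
$\Omega^i_X\to W$. Exact forms generate $\Omega^i_X$ as an $\sO_X$-module,
so $B^i_X\to F_*W$ is nonzero. Since $n\le2p$, Lemma \ref{gaps} gives
$\lambda_n>0$. By \eqref{push},
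$$p\,\mu_{\min}(B^i_X)<\Big(i-1+\frac{n(p-1)}2\Big)\mu
=\frac{pn-3}2\,\mu .$$
On the other hand, $b=-2$ and $p\kappa<3/2$, so \eqref{slope} gives
$p\,\mu(B^i_X)>(pn-3)\mu/2$. Thus $B^i_X$ is not semi-stable.
\end{proof}

\begin{thebibliography}{GKP}

\bibitem[E]{E} B. Efron, \emph{Increasing properties of P\'olya frequency
functions}, Ann. Math. Statist. 36 (1965), 272--279.

\bibitem[Go]{Go} R. Goward, \emph{A simple algorithm for principalization
of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable
curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[IMP]{IMP} S. Ilangovan, V. B. Mehta and A. J. Parameswaran,
\emph{Semistability and semisimplicity in representations of low height in
positive characteristic}, in: A tribute to C. S. Seshadri, Birkh\"auser,
2003, 271--282.

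\bibitem[J]{J} K. Joshi, \emph{Stability and locally exact differentials
on a curve}, C. R. Math. Acad. Sci. Paris 338 (2004), 869--872.

\bibitem[KS]{KS} Y. Kitadai and H. Sumihiro, \emph{Canonical filtrations
and stability of direct images by Frobenius morphisms II}, Hiroshima Math.
J. 38 (2008), 243--261.

\bibitem[L]{L} A. Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[LY]{LY} L. Li and F. Yu, \emph{Instability of truncated symmetric
powers of sheaves}, arXiv:1010.4228.

\bibitem[Li]{Li} J. H. Lindsey II, \emph{Assignment of numbers to
vertices}, Amer. Math. Monthly 71 (1964), 508--516.

\bibitem[MP]{MP} V. B. Mehta and C. Pauly, \emph{Semistability of
Frobenius direct images over curves}, Bull. Soc. Math. France 135 (2007),
105--117.

\bibitem[Rad]{Rad} R. Rado, \emph{An inequality}, J. London Math. Soc. 27
(1952), 1--6.

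\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the
instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur
une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

\bibitem[S1]{S1} X. Sun, \emph{Direct images of bundles under Frobenius
morphism}, Invent. Math. 173 (2008), 427--447.

\bibitem[S2]{S2} X. Sun, \emph{Frobenius morphism and semi-stable
bundles}, arXiv:0904.1560.

\bibitem[S3]{S3} X. Sun, \emph{Stability of sheaves of locally closed and
exact forms}, arXiv:0905.2011.

\bibitem[T]{T} H. Tango, \emph{On the behavior of extensions of vector
bundles under the Frobenius map}, Nagoya Math. J. 48 (1972), 73--89.

\end{thebibliography}

\end{document}
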